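\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm,a4}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\p}{\partial}
\newcommand{\dz}{\partial_z}
\newcommand{\dzb}{\partial_{\bar z}}
\newcommand{\GO}{\Omega}
\newcommand{\Cbb}{\mathbb{C}}
\newcommand{\Rbb}{\mathbb{R}}
\newcommand{\Hcal}{\mathcal{H}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ol}{\overline}
\newcommand{\vf}{\varphi}
\newcommand{\wS}{\widetilde{S}}
\newcommand{\hatna}{\widehat{\nabla}}
\newcommand{\half}{\tfrac12}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\rot}{rot}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Spectrum of the Neumann-Poincar\'e operator for the planar
elasto-static system: a proof by reflection}
\author{Claude}
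\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Ando, Ji, Kang, Kim and Yu that the
elastic Neumann-Poincar\'e operator of a smooth planar domain has a complete
orthogonal system of eigenfunctions, with eigenvalues accumulating at two
numbers $\pm k_0$. We first describe a boundary density by two holomorphic
functions, one on each side of the boundary. Green's formula then shows that
the operator is $k_0$ on one side and $-k_0$ on the other, up to two error
terms. A reflection across the boundary shows that both errors are compact.
The proof uses no estimate of the kernel and no Hilbert or Cauchy transform on
the boundary, and it only requires the boundary to be $C^1$.
\end{abstract}

\tableofcontents

\section{Introduction}

The Neumann-Poincar\'e (NP) operator gives the flux, or in elasticity the
traction, of a single layer potential in terms of its density. Its eigenvalues
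determine the material parameters at which an inclusion resonates, and their
accumulation points are where anomalous localized resonance can occur. For the
Laplace operator and a smooth boundary, the NP operator is compact, and it is
self-adjoint in the energy inner product \cite{KPS}. For the Lam\'e system,
compactness fails however smooth the boundary is \cite{DKV}. Ando, Ji, Kang,
Kim and Yu \cite{AJKKY} found what takes its place in the plane. For the later
three-dimensional theory see \cite{AKM19, FJK}. The aim of this paper is to
prove the planar theorem by more elementary means.

We fix some notation before stating the result. Let $\GO \subset \Rbb^2$ be a
bounded domain with $C^1$ boundary, not necessarily simply connected, and let
$n$ be its outward unit normal. The Lam\'e constants satisfy $\mu>0$ and
$\lambda+\mu>0$, so that
\begin{equation}\label{k0}
k_0:=\frac{\mu}{2(\lambda+2\mu)} \in \Big(0,\frac12\Big).
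\end{equation}
The traction of a displacement $u$ is
$\p_\nu u=\lambda(\dv u)n+2\mu(\hatna u)n$, where $\hatna u$ is the symmetric
gradient. Let
$$
\Gamma(x)=\frac{\lambda+3\mu}{4\pi\mu(\lambda+2\mu)}\ln|x|\,I
-\frac{\lambda+\mu}{4\pi\mu(\lambda+2\mu)}\frac{xx^T}{|x|^2}
$$
be the Kelvin matrix, and put
$$
S\vf(x)=\int_{\p\GO}\Gamma(x-y)\vf(y)\,d\sigma(y),\qquad
K^*\vf(x)=\mbox{p.v.}\int_{\p\GO}\p_{\nu_x}\Gamma(x-y)\vf(y)\,d\sigma(y).
$$
We consider $K^*$ on $\Hcal^*:=H^{-1/2}(\p\GO)^2$. The NP operator $K$ is its
adjoint on $\Hcal:=H^{1/2}(\p\GO)^2$ with respect to the duality pairing
$\la\cdot,\cdot\ra$.

The result of \cite[Proposition 3.1 and Theorem 3.2]{AJKKY} is that, when
$\p\GO$ is $C^{1,\alpha}$ for some $\alpha>0$,
\begin{equation}\label{polycpt}
K^2-k_0^2I \ \mbox{ is compact on } \Hcal,
\end{equation}
and $K$ has a complete orthogonal system of eigenfunctions whose eigenvalues
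accumulate at $k_0$ and $-k_0$. We prove all of this for $C^1$ boundaries in
Proposition \ref{prop:compact} and Theorem \ref{thm:main}. The computations on
ellipses in \cite{AJKKY}, and their application to cloaking, are not treated
here.

The earlier proofs known to us work on the boundary. In \cite{AJKKY} (see also
\cite{AKM20}) the kernel of $K$ is split into a singular and a weakly singular
part, and the singular part is expressed through the Hilbert transform of
$\p\GO$ and the electro-static NP operator. Fukushima, Ji and Kang \cite{FJK}
give a more direct argument using the Cauchy transform. They also split $\Hcal$
into two subspaces on which $K-k_0I$ and $K+k_0I$ are respectively compact,
and this is the result closest to our Proposition \ref{prop:compact}. Both
proofs need the boundedness on $H^{1/2}$ of a singular integral operator, a
formula for its square, and the compactness on $H^{1/2}$ of weakly singular
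operators. Self-adjointness is obtained separately from Plemelj's
symmetrization principle. For $C^\infty$ boundaries one can instead use the
principal symbol found in \cite{AAL}.

We need none of these tools. If $\vf$ has mean zero and $u=S\vf$, then
$(\lambda+2\mu)\dv u+i\mu\rot u$ is holomorphic on both sides of $\p\GO$ and
determines $\vf$. Written in terms of this function, Green's formula becomes
the identity \eqref{key}, which displays $\pm k_0$ and two error terms. Each
error is handled by one integration by parts against a reflection in $\p\GO$.
The same Green's formula gives self-adjointness. From the theory of layer
potentials we take only the $H^1$ regularity and the jump relation of $S\vf$,
which hold on every Lipschitz domain.

The ingredients have a long history. The energy description of the NP operator
is Poincar\'e's \cite{KPS}, and the holomorphic function above is that of
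Kolosov and Muskhelishvili \cite{Mus}. For the Laplace operator, the passage
to Bergman spaces goes back to Bergman and Schiffer \cite{BS} (see \cite{PP}),
and the use of nearly conformal maps between the two sides to Ahlfors
\cite{Ahl}. The two limits in Lemma \ref{lem:small} are classical in substance.
They express the compactness of the Friedrichs operator \cite{Fri, LR} and of
the Schiffer, or Grunsky, operator. We prove both. What this paper adds is the
reduction of the elastic theorem to these two limits by \eqref{key}.

\section{The NP operator and the elastic energy}

We write $\GO_-=\GO$ and $\GO_+=\Rbb^2\setminus\ol\GO$, and identify points and
vectors of $\Rbb^2$ with complex numbers. All spaces and operators are
\emph{real} linear; the final results pass to their complexifications
unchanged. The inner product and norm of $L^2=L^2(\Cbb)$ are
$(f,g)=\re\int f\bar g$ and $\|f\|$. A subscript $\pm$ on them restricts the
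integral to $\GO_\pm$.

\subsection{Green's formula}

Let $X=\{v\in H^1_{\rm loc}(\Cbb):\nabla v\in L^2\}$. We recall that
$C_c^\infty$ is dense in $X$ for the seminorm $\|\nabla v\|$, that
$\dz:X\to L^2$ is onto, and that
\begin{equation}\label{null}
(\dz u,\dz v)=(\dzb u,\dzb v),\qquad u,v\in X.
\end{equation}
Indeed, for test functions \eqref{null} is integration by parts, and it gives
$\|\nabla v\|=2\|\dz v\|$. Since no nonzero entire function is in $L^2$, the
space $\dz C_c^\infty$ is dense in $L^2$, and $\dz v$ determines $v\in X$ up
to a constant. The three assertions now follow from Poincar\'e's inequality.

The facts about layer potentials that we quote are these (see \cite{DKV} and
\cite[Theorem 6.11]{McL}). The operator $S$ is bounded from $\Hcal^*$ into
$H^1_{\rm loc}$, the field $S\vf$ solves the Lam\'e system in $\GO_\pm$, and
its weak tractions are $\p_\nu S\vf|_\pm=(\pm\half I+K^*)\vf$. In terms of the
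energies
$$
E_\pm(u,v)=\int_{\GO_\pm}\big(\lambda\dv u\dv v+2\mu\,\hatna u:\hatna v\big),
\qquad E=E_++E_-,
$$
the last two facts say that
\begin{equation}\label{green}
E_\pm(S\vf,v)=-\big\la(\half I\pm K^*)\vf,v\big\ra,\qquad v\in C_c^\infty .
\end{equation}
From here on $K^*$ enters only through \eqref{green}. We also have
$\la\vf,S\psi\ra=\la\psi,S\vf\ra$, because $\Gamma$ is even and symmetric.

Let $\Psi\subset\Hcal$ be the three-dimensional space of traces of
infinitesimal rigid motions. Let $\Hcal^*_\Psi\subset\Hcal^*_0\subset\Hcal^*$
be the annihilators of $\Psi$ and of the constants, respectively. The formula
for $E_-$ extends to all $v\in H^1(\GO)$, and rigid motions have no strain.
Hence
\begin{equation}\label{range}
(\half I-K^*)\Hcal^*\subset\Hcal^*_\Psi ,
\end{equation}
and both $\Hcal^*_\Psi$ and $\Hcal^*_0$ are invariant under $K^*$. If
$\vf\in\Hcal^*_0$, then $\nabla S\vf=O(|x|^{-2})$ at infinity, so $S\vf\in X$.
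For such $\vf$ neither side of \eqref{green} changes when a constant is added
to $v$. By density, \eqref{green} then holds for all $v\in X$.

\subsection{Densities as holomorphic functions}

We have $2\dz u=\dv u+i\rot u$ and
$|\hatna u|^2=\half(\dv u)^2+2|\dzb u|^2$. Therefore
\begin{equation}\label{energy}
E_\pm(u,v)=4(\lambda+\mu)\int_{\GO_\pm}\re\dz u\,\re\dz v
+4\mu\,(\dzb u,\dzb v)_\pm .
\end{equation}
For $\vf\in\Hcal^*_0$ and $u=S\vf$, define
\begin{equation}\label{Hdef}
H\vf:=4(\lambda+\mu)\re\dz u+4\mu\,\dz u=2(\lambda+2\mu)\dv u+2i\mu\rot u .
\end{equation}
Adding the two cases of \eqref{energy} and using \eqref{null} and
\eqref{green}, we obtain
\begin{equation}\label{Hweak}
(H\vf,\dz v)=E(S\vf,v)=-\la\vf,v\ra,\qquad v\in X.
\end{equation}

Let $A$ be the closed subspace of $L^2$ consisting of the functions that are
holomorphic off $\p\GO$. Multiplication by the characteristic function of
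$\GO_\pm$ is an orthogonal projection $P_\pm$ in $A$, with range $A_\pm$. Both
ranges are infinite-dimensional: if $z_0\in\GO$ and $m\ge2$, then $(z-z_0)^m$
on $\GO_-$ belongs to $A_-$, and $(z-z_0)^{-m}$ on $\GO_+$ belongs to $A_+$.

\begin{prop}\label{prop:H}
The map $H$ is an isomorphism from $\Hcal^*_0$ onto $A$. The form
$(\vf,\psi)_E:=-\la\vf,S\psi\ra$ is an inner product on $\Hcal^*_0$ equivalent
to the usual one, and $K^*$ is self-adjoint with respect to it.
\end{prop}

\begin{proof}
By Weyl's lemma, $h\in L^2$ lies in $A$ exactly when $(h,\dz v)=0$ for all
$v\in C_c^\infty(\Cbb\setminus\p\GO)$. So \eqref{Hweak} gives $H\vf\in A$. It
also gives $\|H\vf\|=\sup_{v\in X}|\la\vf,v\ra|/\|\dz v\|$, which is comparable
to $\|\vf\|_{-1/2}$ by the trace theorem and Poincar\'e's inequality.

Conversely, let $h\in A$. The functional $v\mapsto-(h,\dz v)$ on $H^1(\Cbb)$
vanishes on functions with zero trace on $\p\GO$, so it equals $\la\vf,v\ra$
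for some $\vf\in\Hcal^*$. Take $v=\zeta(\cdot/R)$, where $\zeta\in C_c^\infty$
equals a constant $c$ near $0$. As $R\to\infty$, the norm $\|\dz v\|$ stays
fixed and the support of $\dz v$ moves to infinity. Hence $\la\vf,c\ra=0$, that
is, $\vf\in\Hcal^*_0$. Now $H\vf=h$ by \eqref{Hweak}.

Finally, $(\vf,\vf)_E=(H\vf,\dz S\vf)$ is comparable to $\|H\vf\|^2$ by
\eqref{Hdef}. By \eqref{green},
$2(K^*\vf,\psi)_E=E_+(S\vf,S\psi)-E_-(S\vf,S\psi)$, which is symmetric in $\vf$
and $\psi$.
\end{proof}

We now compute $M:=HK^*H^{-1}$, the operator on $A$ that corresponds to $K^*$.

\begin{lemma}\label{lem:key}
Let $h=H\vf$ and $u=S\vf$ with $\vf\in\Hcal^*_0$. If $g\in A_\pm$, and $v\in X$
satisfies $\dz v=g$, then
\begin{equation}\label{key}
\big((k_0I\pm M)h,\,g\big)=(\half-k_0)\re\int hg+4\mu\,(\dzb u,\dzb v)_\pm .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{Hdef} and \eqref{k0}, $4(\lambda+\mu)\re\dz u=(1-2k_0)\re h$. Thus
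\eqref{Hweak}, \eqref{green} and \eqref{energy} give
$$
\big((\half I\pm M)h,\,g\big)=E_\pm(u,v)
=(1-2k_0)\int\re h\,\re g+4\mu\,(\dzb u,\dzb v)_\pm .
$$
Substitute $2\re h\,\re g=\re(h\bar g)+\re(hg)$ and subtract
$(\half-k_0)(h,g)$ from both sides.
\end{proof}

\section{Spectrum of the NP operator on $C^1$ planar domains}

It remains to see that the right-hand side of \eqref{key} is a compact form.
This is the only place where $\p\GO$ has to be better than Lipschitz.

\subsection{Reflection across the boundary}

\begin{lemma}\label{lem:rho}
There are a neighborhood $U$ of $\p\GO$ and a $C^1$ diffeomorphism
$\rho:U\to U$ which exchanges $U\cap\GO_+$ with $U\cap\GO_-$ and satisfies
$\rho(z)=z$ and $\dz\rho=0$ on $\p\GO$.
\end{lemma}

\begin{proof}
Parametrize each of the finitely many components of $\p\GO$ by a periodic arc
length parametrization $\gamma$, and put
$$
\Phi(s,t)=\frac{1+i}2\,\gamma(s+t)+\frac{1-i}2\,\gamma(s-t).
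$$
This map is $C^1$, and at $t=0$ we have $\Phi=\gamma$, $\p_s\Phi=\gamma'$ and
$\p_t\Phi=i\gamma'$. By the inverse function theorem and compactness, $(s,t)$
with $|t|<\epsilon$ are $C^1$ coordinates near the curve, and the sign of $t$
distinguishes its two sides. Define $\rho(\Phi(s,t))=\Phi(s,-t)$. On $\p\GO$
the differential of $\rho$ sends $\gamma'$ to $\gamma'$ and $i\gamma'$ to
$-i\gamma'$. It is therefore conjugate linear, which means $\dz\rho=0$.
\end{proof}

\begin{lemma}\label{lem:small}
Let $g_n\to0$ weakly in $A_\pm$, and let $v_n\in X$ satisfy $\dz v_n=g_n$. Then
$$
{\rm (a)}\ \ \sup_{h\in A,\ \|h\|\le1}\Big|\int hg_n\Big|\to0,
\qquad\qquad {\rm (b)}\ \ \|\dzb v_n\|_\pm\to0 .
$$
\end{lemma}

\begin{proof}
We first note that if $f_n\to0$ weakly in $A$, then
\begin{equation}\label{conc}
\|bf_n\|\to0 \quad\mbox{for every bounded continuous $b$ that vanishes on }
\p\GO .
\end{equation}
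Indeed, $f_n\to0$ locally uniformly off $\p\GO$ by the mean value property.
Square integrability makes $z^2f_n$ holomorphic at infinity, so $z^2f_n\to0$
uniformly near infinity by the maximum principle. Thus $f_n\to0$ in $L^2$
outside any neighborhood of $\p\GO$, while $b$ is small in a small one.

Fix a real $\eta\in C_c^\infty(U)$ equal to $1$ near $\p\GO$.

(a) The function $w=\eta\,(\bar z-\bar\rho)$ belongs to $C^1_c(\Cbb)$, and on
$\p\GO$ we have $w=0$ and $\dzb w=1-\ol{\dz\rho}=1$. Since $hg_n$ is integrable
and holomorphic off $\p\GO$, we have $\int hg_n\,\dzb w=0$. (Cut $w$ off at
distance $\delta$ from $\p\GO$. The gradients stay bounded as $\delta\to0$
because $|w|\le C\dist(\cdot,\p\GO)$, so dominated convergence applies.) Hence
$$
\Big|\int hg_n\Big|=\Big|\int hg_n(1-\dzb w)\Big|
\le\|h\|\,\|(1-\dzb w)g_n\|,
$$
and the last factor tends to $0$ by \eqref{conc}.

(b) Let $f_n=\ol{\dzb v_n}$ in $\GO_\pm$ and $f_n=0$ in $\GO_\mp$. In $\GO_\pm$
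we have $\dz\dzb v_n=\dzb g_n=0$, so $f_n\in A_\pm$. By \eqref{null}, $f_n$
depends boundedly and linearly on $g_n$, so $f_n\to0$ weakly. After adding
constants, we may assume that $v_n$ is bounded in $H^1_{\rm loc}$.

Since $\dz v_n=0$ in $\GO_\mp$, the chain rule gives
$$
\dzb(v_n\circ\rho)=\ol{\dz\rho}\;(\dzb v_n)\circ\rho
\quad\mbox{in } U\cap\GO_\pm .
$$
The function $w_n=\eta\,(v_n-v_n\circ\rho)\in H^1(\Cbb)$ has zero trace on
$\p\GO$, so $\int f_n\,\dzb w_n=0$. Written out, this says
$$
\|f_n\|^2=\int_{\GO_\pm}\Big[(1-\eta)f_n\cdot\bar f_n
+\eta\,\ol{\dz\rho}\,f_n\cdot(\dzb v_n)\circ\rho
-(\dzb\eta)f_n\cdot(v_n-v_n\circ\rho)\Big].
$$
In each of the three products, the first factor tends to $0$ in $L^2$ by
\eqref{conc}, and the second is bounded in $L^2$ on the support of the first.
So $\|f_n\|\to0$.
\end{proof}

\subsection{Compactness of $K^2-k_0^2I$}

\begin{prop}\label{prop:compact}
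There is a bounded operator $J$ on $\Hcal^*$ such that $J^2=I$, both
$\ker(J\pm I)$ are infinite-dimensional, and $K^*-k_0J$ is compact.
Consequently $K^2-k_0^2I$ is compact on $\Hcal$, while $K-k_0I$ and $K+k_0I$
are not, and the same holds for $K^*$ on $\Hcal^*$.
\end{prop}

\begin{proof}
In \eqref{key} we have $4\mu\|\dzb u\|=4\mu\|\dz u\|\le\|h\|$, by \eqref{null}
and \eqref{Hdef}. So Lemma \ref{lem:small} shows that
$((k_0I\pm M)h,g_n)\to0$, uniformly for $\|h\|\le1$, whenever $g_n\to0$ weakly
in $A_\pm$. Hence $T_\pm:=P_\pm(k_0I\pm M)$ has a compact adjoint and is
compact. It follows that
$$
M-k_0(P_--P_+)=T_+-T_-
$$
is compact. Let $J=H^{-1}(P_--P_+)H$ on $\Hcal^*_0$, and $J=I$ on a
two-dimensional complement of $\Hcal^*_0$. This $J$ has the stated properties.
The remaining assertions follow for $K^*$, and for $K$ by duality.
\end{proof}

\subsection{Symmetrization and spectrum}

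To pass from mean-zero densities to all of $\Hcal^*$, we only have to account
for the rigid motions. Let $W=\ker(\half I-K^*)$.

\begin{lemma}\label{lem:W}
We have $SW\subset\Psi$ and $\Hcal^*=\Hcal^*_\Psi\oplus W$.
\end{lemma}

\begin{proof}
If $\vf\in W$, then $E_-(S\vf,S\vf)=0$ by \eqref{green}, so $S\vf$ is a rigid
motion in $\GO$. If also $\vf\in\Hcal^*_\Psi$, then $(\vf,\vf)_E=0$ and
$\vf=0$. Thus $W\cap\Hcal^*_\Psi=\{0\}$. Since $0<k_0<\half$, the operator
$\half I-k_0J$ is invertible, so $\half I-K^*$ is Fredholm of index zero. By
\eqref{range} its range lies in $\Hcal^*_\Psi$, which has codimension $3$.
Hence $\dim W\ge3$, and the lemma follows.
\end{proof}

Write $\vf=\vf'+\vf''$ with $\vf'\in\Hcal^*_\Psi$ and $\vf''\in W$, and let
$f^{(1)},f^{(2)},f^{(3)}$ be an $L^2$-orthonormal basis of $\Psi$. Following
\cite{AJKKY}, define $\wS:\Hcal^*\to\Hcal$ by\footnote{In \cite{AJKKY} the sum
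carries a plus sign; the minus sign is the one that makes $-\wS$ positive. The
two operators differ by the map $\vf'+\vf''\mapsto\vf'-\vf''$, which commutes
with $K^*$, so Theorem \ref{thm:main}\,(iv) holds for both.}
$$
\wS\vf=S\vf'-\sum_{j=1}^3\la\vf,f^{(j)}\ra f^{(j)} .
$$
Lemma \ref{lem:W} gives $\la\vf'',S\psi'\ra=\la\psi',S\vf''\ra=0$, and
therefore
$$
(\vf,\psi)_*:=-\la\vf,\wS\psi\ra
=(\vf',\psi')_E+\sum_{j=1}^3\la\vf'',f^{(j)}\ra\la\psi'',f^{(j)}\ra .
$$
By Proposition \ref{prop:H} and Lemma \ref{lem:W}, this is an equivalent inner
product on $\Hcal^*$, and $\Hcal^*_\Psi$ is orthogonal to $W$. The operator
$K^*$ is self-adjoint on the first summand and equals $\half I$ on the second,
so it is self-adjoint on $\Hcal^*$. By the Riesz representation theorem $\wS$
is an isomorphism, and the self-adjointness of $K^*$ reads
\begin{equation}\label{inter}
\wS K^*=K\wS .
\end{equation}
We give $\Hcal$ the equivalent inner product $(\wS^{-1}f,\wS^{-1}g)_*$, for
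which $\wS$ is unitary. We have arrived at the main theorem.

\begin{theorem}\label{thm:main}
Suppose that the bounded domain $\GO\subset\Rbb^2$ has a $C^1$ boundary.
\begin{itemize}
\item[{\rm (i)}] The eigenvalues of $K$ on $\Hcal$, repeated according to
multiplicity, form two infinite real sequences converging to $k_0$ and $-k_0$.
In particular, every eigenvalue other than $\pm k_0$ has finite multiplicity.
The spectrum of $K$ consists of the eigenvalues and the two limits.
\item[{\rm (ii)}] $K^*$ on $\Hcal^*$ and $K$ on $\Hcal$ have the same spectrum.
\item[{\rm (iii)}] $\Hcal$ has an orthonormal basis of eigenfunctions of $K$.
\item[{\rm (iv)}] For $\vf\in\Hcal^*$ and a scalar $k$, we have $K^*\vf=k\vf$
if and only if $K\wS\vf=k\wS\vf$.
\end{itemize}
\end{theorem}

\begin{proof}
Parts (ii) and (iv) follow from \eqref{inter}, which also reduces (i) and (iii)
to the same statements for $K^*$. The operator $(K^*)^2-k_0^2I$ is compact and
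self-adjoint, so $\Hcal^*$ is the orthogonal sum of its eigenspaces. On each of
them $K^*$ is a self-adjoint operator whose square is a scalar, and so it is
diagonalizable there. This gives an orthonormal basis $\{\psi_n\}$ with
$K^*\psi_n=k_n\psi_n$, and $k_n^2\to k_0^2$ by compactness. If only finitely
many $k_n$ were negative, then $k_n\to k_0$ and $K^*-k_0I$ would be compact,
contrary to Proposition \ref{prop:compact}. In the same way, infinitely many
$k_n$ are positive. So the negative $k_n$ tend to $-k_0$ and the others tend to
$k_0$. The spectrum of a diagonal operator is the closure of its set of
eigenvalues, and (i) follows.
\end{proof}

\end{document}
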